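\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\capa}{\operatorname{cap}}
\begin{document}
\title{\bf Exact Tails and the Absence of Multiscaling in the
Reaction-Diffusion Front for $A+B\to\emptyset$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far one species penetrates into the territory of the other
in the lattice reaction $A+B\to\emptyset$ with equal diffusion constants. The
front is fed by opposing currents $J$, which are either fixed or generated by
segregated initial conditions. Renormalisation group calculations predicted
that fluctuations give the minority density and the reaction rate power law
tails. We prove that there are no such tails, and find the true decay in
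every dimension. At depths $x$ large compared with the front width, but small
compared with $1/J$ and $t^{1/2}$, the minority density is
$Jx\,e^{-(1+o(1))K}$. For $d=1$, $K=\pi Jx^2/\ln(t/x^2)$. For $d\ge2$,
$K=\frac23(\kappa J)^{1/2}x^{3/2}$, where $\kappa=8\pi/\ln(1/Jx)$ in $d=2$ and
$\kappa$ is the two-body rate constant in $d>2$. At fixed $J$ and
$x\to\infty$, the density in $d\ge2$ is $e^{-(1+o(1))x\ln x}$. The predicted
multiscaling of the moments of the front therefore does not occur. The proofs
are non-perturbative and hold for every finite reaction rate.
\end{abstract}

\section{Introduction}

The theory of the front between two annihilating species goes back to G\'alfi
and R\'acz \cite{GR}, who treated initially segregated reactants, and to
Ben-Naim and Redner \cite{BR}, who treated a steady state with opposing
currents $J$. Both used the rate equations
\begin{equation}
\partial_ta=\nabla^2a-\lambda ab,\qquad \partial_tb=\nabla^2b-\lambda ab ,
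\end{equation}
written here with unit diffusion constant. These give a front of width
$(\lambda J)^{-1/3}$, and a minority density which decays at depth $x$ like
$\exp[-\frac23(\lambda J)^{1/2}x^{3/2}]$. Fluctuations change the width in
dimensions $d\le2$ \cite{CD,LC,Kr}.

The effect of fluctuations on the tail was taken up by Howard and Cardy
\cite{HC}. For the minority density and the reaction rate
$R=\lambda\av{ab}$, their one loop calculation gave
\begin{equation}\label{hc}
\av{a}\sim x^{-\omega},\qquad R\sim x^{-\omega-2},
\end{equation}
with $\omega=5+O(2-d)$ for $d<2$, $\omega=5$ with a logarithm for $d=2$, and
$\omega=d+3$ for $d>2$. They deduced that high moments of the time dependent
front show multiscaling. Barkema, Howard and Cardy \cite{BHC} then argued that
in $d=1$ the profile is dominated by the wandering of the front, and is a
Gaussian whose width obeys $w^2=\ln(cL/w)/\pi J$ in a system of length $L$.
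Their simulations agreed with the Gaussian. They saw no clear sign of
\eqref{hc}, but noted that it would be hard to detect. We know of no later
work which settles the form of the tail. The nearest rigorous results concern
homogeneous initial conditions \cite{BL,CRS}, or one particle among
independent moving traps \cite{DGRS,ADS,Jain}.

In this paper we show that \eqref{hc} is false for the particle system on the
infinite lattice, and we obtain the exact exponent of the decay which replaces
it. We treat both a constant current $J$, and segregated initial conditions
of density $\rho_0$, for which we put $J=\rho_0/\sqrt{\pi t}$. Let $x>0$ be
the depth on the $B$ side, and let $\rho=Jx$ be the majority density there.
The exponent is, for $d=1$:
\begin{equation}\label{K1}
K=\frac{\pi Jx^2}{\Lambda},\qquad \Lambda=\ln(t/x^2);
\end{equation}
for $d=2$:
\begin{equation}\label{K2}
K=\tfrac23(\kappa J)^{1/2}x^{3/2},\qquad \kappa=\frac{8\pi}{\ln(1/Jx)};
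\end{equation}
and for $d>2$:
\begin{equation}\label{K3}
K=\tfrac23(\kappa J)^{1/2}x^{3/2},\qquad
\kappa=\frac{\lambda}{1+\frac12\lambda G(\infty)} .
\end{equation}
Here $G(T)$ is the mean time which a random walk spends at its starting point
up to time $T$.

\begin{theorem}\label{T1}
Fix $d$, $\lambda$ and $\rho_0$. Along any sequence of parameters with
$x^2/t\to0$, $\rho\to0$ and $K\to\infty$,
\begin{equation}\label{main}
\av{a_t(x)}=\rho\,e^{-(1+o(1))K},\qquad R(x,t)\le\rho^2e^{-(1-o(1))K}.
\end{equation}
Moreover, for each fixed $\epsilon>0$,
\begin{equation}\label{Rlow}
\max\{R(y,s):|y-x|\le\epsilon x,\ t-x^2\le s\le t\}\ge
\rho x^{-2}e^{-(1+o(1))K}.
\end{equation}
\end{theorem}

The condition $K\to\infty$ says that $x$ is large compared with the width of
the front. For segregated initial conditions the other two conditions both
say $x\ll t^{1/2}$, so the theorem covers the whole range from the front to
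the diffusion length. For a constant current one may also go deeper.

\begin{theorem}\label{T2}
Let $d\ge2$ and let the current $J$ be fixed. As $x\to\infty$, uniformly in
$t\ge x^2$,
\begin{equation}
\av{a_t(x)}=e^{-(1+o(1))x\ln x},\qquad R(x,t)\le e^{-(1-o(1))x\ln x}.
\end{equation}
\end{theorem}

For a constant current in $d\ge2$ both theorems are uniform in $t$, and so
describe the steady state limit $t\to\infty$.

The plan is to write the density as a sum over the paths of one tagged $A$
particle, and to estimate the weight of each path. The path sum, and its
expression through the range of a difference walk, are standard for
independent traps \cite{DGRS,ADS}. Square root laws for the cost of crossing
a weak static potential were proved by block arguments in \cite{KMZ,MM}. The
difficulty here is that the traps are themselves being destroyed, and that
this must be controlled on events as rare as $e^{-K}$. Our main tool for this
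is an exponential moment bound on the coarse-grained densities, uniform in
time. Its starting point, that $b-a$ diffuses freely while the local minority
is consumed, is due to Bramson and Lebowitz \cite{BL}.

Section 2 defines the model. Section 3 develops the path representation and
the density bound. The tails for $d\ge2$, and the reaction rate, are treated
in section 4. In $d=1$ the tail comes from displacements of the whole
interface, which are the subject of section 5. In section 6 we compare with
earlier work and rule out the multiscaling.

\section{The Model}

Particles hop on $\mathbb Z^d$ at rate one to each neighbour, and each $AB$
pair on a common site annihilates at rate $\lambda$, with $0<\lambda<\infty$.
This is the bulk dynamics of \cite{HC}. The occupation numbers are $a_t(y)$
and $b_t(y)$, and we put
\[
n=a+b,\qquad \psi=b-a,\qquad a_t(f)=\sum_yf(y)a_t(y),
\]
with the same notation for other fields. We write $v^\pm=\max(\pm v,0)$, and
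$\av{\cdot}_s$ for the average given the history up to time $s$.

The initial occupation numbers are independent Poisson variables, with
$\av{a_0}=m_0^-$ and $\av{b_0}=m_0^+$. The two cases are
\[
\text{(C)}\quad m_0(y)=Jy_1,\qquad\qquad
\text{(S)}\quad m_0(y)=\rho_0\operatorname{sgn}y_1 .
\]
Case (C) is the geometry of \cite{HC} with the sources at infinity. Averages
depend only on $y_1$, and we write $x$ for any site with $y_1=x$.

To construct the process, give each particle a random walk for all time, its
\emph{free path}, and give each $AB$ pair a Poisson clock of rate $\lambda$.
A pair is removed if its clock rings while both are alive and on one site.
The living particles are thus a subset of a free Poisson system. Adding one
particle initially changes the later state by one defect, which is an extra
particle of that species or a missing one of the other, and the defect
performs a random walk. The infinite system is therefore a limit of finite
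ones (compare \cite{CRS}). The identities of sections 3.1 and 3.2 pass to this
limit by domination with the free system. It also follows that adding $A$
particles or removing $B$ particles can only increase $a_t$. Since $m_0$ is
non-decreasing,
\begin{equation}\label{mono}
\av{a_t(x)}\ \text{is non-increasing in }x .
\end{equation}

Let $\Delta$ be the lattice Laplacian and $P_s=e^{s\Delta}$, with kernel
$p_s$. Then $G(T)=\int_0^Tp_s(0)\,ds$, which is of order $T^{1/2}$, $\ln T$
and $1$ for $d=1$, $d=2$ and $d>2$. We use the local central limit theorem
for $p_s$ and its gradient \cite{LL}, and the standard bounds
\begin{equation}\label{heat}
p_s(y)\le Cs^{-d/2}e^{-|y|/\sqrt s},\qquad
|\nabla p_s(y)|\le Cs^{-(d+1)/2}e^{-|y|/\sqrt s}\qquad(s\ge1),
\end{equation}
where $|y|=\sum_i|y_i|$. Reactions leave $\psi$ unchanged, so
$m_s:=\av{\psi_s}=P_sm_0$. This has the sign of $y_1$. In case (C) it equals
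$Jy_1$. In case (S) its gradient is at most $C\rho_0s^{-1/2}$, and
$m_s(y)\sim Jy_1$ when $s\sim t$ and $|y_1|\ll t^{1/2}$.

H\"older's inequality will often be used in the form
\begin{equation}\label{holder}
\ln\av{e^{\sum_iw_iX_i}}\le\sum_iw_i\ln\av{e^{X_i}}
\qquad\Big(w_i\ge0,\ \sum_iw_i\le1\Big).
\end{equation}

\section{Path Formulation and Density Bounds}

\subsection{Tagged Particles}

Let $\gamma$ be a random walk from $y$, independent of the system, with
expectation $\E$ and first coordinate $\gamma^1$. It runs backwards: the
\emph{lag} $\sigma$ corresponds to the time $t-\sigma$. Define
\begin{equation}
\tilde a_t(y)=\E\Big[m_0^-(\gamma_t)
\exp\Big(-\lambda\int_0^tb_{t-\sigma}(\gamma_\sigma)\,d\sigma\Big)\Big],
\end{equation}
and define $\tilde b$ by exchanging the species. The field $b$ in the
exponent is the true one, with all reactions included.

\begin{lemma}\label{Ltag}
For $f\ge0$ and integer $j\ge1$,
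\[
\av{a_t(y)}=\av{\tilde a_t(y)},\qquad
\av{\tilde a_t(f)^j}\le\av{a_t(f)^j},\qquad
R(y,t)\le\lambda\av{\tilde a_t(y)\tilde b_t(y)} .
\]
\end{lemma}

\begin{proof}
By the Mecke formula \cite{LP}, the mean of a sum over $j$-tuples of distinct
particles of a Poisson system is found by inserting $j$ extra particles and
integrating over their free paths. Until an inserted particle reacts, the
original system is undisturbed. Given that system, $j$ inserted $A$ particles
therefore all survive with a probability which is the product of the factors
$\exp(-\lambda\int b)$ along their paths. Reversing the paths shows that
$\av{\tilde a_t(f)^j}$ is the $j$th factorial moment of $a_t(f)$. This gives
the first two statements. For the third, insert one $A$ and one $B$, and
ignore their reaction with each other.
\end{proof}

For any stopping time $\sigma_*\le t$ of the walk, the Markov property gives
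\begin{equation}\label{FK}
\tilde a_t(y)=\E\big[\tilde a_{t-\sigma_*}(\gamma_{\sigma_*})e^{-\Phi}\big],
\qquad \Phi=\lambda\int_0^{\sigma_*}b_{t-\sigma}(\gamma_\sigma)\,d\sigma .
\end{equation}
In particular $\tilde a_t\le P_\sigma\tilde a_{t-\sigma}$.

\subsection{Comparison Functions}

Let $z_A,z_B>0$ and $V\ge0$ be deterministic functions of space and time with
\[
z_Az_B\ge1,\qquad(\partial_s+\Delta)z_A\le0,\qquad
(\partial_s+\Delta)z_B\le Vz_B .
\]
Then $e^{-\int^sb(V)}\prod_yz_A^{a_s(y)}z_B^{b_s(y)}$ is a supermartingale.
Indeed, the two differential inequalities account for the hops, and a
reaction multiplies the product by $1/z_Az_B\le1$.

We need three consequences. Let $s<s'$ and $P=P_{s'-s}$. Taking $z_B=1$ and
$z_A=Pe^f$ gives
\begin{equation}\label{free}
\av{e^{a_{s'}(f)}}_s\le\exp a_s\big(P(e^f-1)\big)\qquad(f\ge0),
\end{equation}
and likewise for $b$. Next take $z_B=Pe^f$ and $z_A=Pe^{-f}$, whose product
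is at least one by the Cauchy--Schwarz inequality. Since $e^v-1\le v+v^2$ for
$|v|\le1$,
\begin{equation}\label{diff}
\av{e^{\psi_{s'}(f)}}_s\le
\exp\big[\psi_s(Pf)+\|f\|_\infty\,n_s(P|f|)\big]\qquad(\|f\|_\infty\le1).
\end{equation}
For $s=0$, averaging the product over the Poisson initial state gives the
same bound on $\av{e^{\psi_{s'}(f)}}$, with $m_0$ and $|m_0|$ in place of
$\psi_0$ and $n_0$.

For the third consequence, fix a path $\gamma$. A \emph{sink} is a function
$k(\sigma)\ge0$ supported in $[0,\sigma_*]$. Its \emph{strength} is $\int k$,
and its \emph{depletion} is
\begin{equation}
u_\sigma(y)=\int_0^\sigma k(\sigma')\,
p_{\sigma-\sigma'}(y-\gamma_{\sigma'})\,d\sigma' .
\end{equation}
We call the sink \emph{admissible with margin $\eta>0$} if $u\le1-\eta$
everywhere and $k(\sigma)\le\lambda(1-u_\sigma(\gamma_\sigma))$. We may then
take $z_B=1-u$, $z_A=1+u/\eta$, and $V=\lambda$ on the path. For
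$s=t-\sigma$ with $\sigma\ge\sigma_*$, the result is
\begin{equation}\label{kill}
\av{e^{-\Phi}}_s\le\exp\big[-b_s(u_\sigma)+a_s(u_\sigma)/\eta\big].
\end{equation}

\subsection{The Capacity of a Path}

Consider a trap which follows $\gamma$, absorbs at rate $\lambda$, and acts
only at lags in an interval $I$. Let $u^I_\sigma(y)\le1$ be the probability
that it absorbs a free particle which starts from $y$ at time $t-\sigma$. By
Duhamel's formula, $u^I$ is the depletion of the sink
$k^I=\lambda(1-u^I_\sigma(\gamma_\sigma))1_I$. We call the strength of this
sink $\capa(I)$. Summing $u^I$ over starting points gives, as in
\cite{DGRS,ADS},
\begin{equation}\label{cap}
\capa(I)=\E'S_I,\qquad S_I=\sum_z\big(1-e^{-\lambda\mathcal L_I(z)}\big).
\end{equation}
Here $\E'$ averages over an independent walk $\gamma'$, and $\mathcal L_I(z)$
is the time which $\gamma-\gamma'$ spends at $z$ during $I$. The capacity
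increases with $I$, and depends only on the increments of $\gamma$ in $I$.

For $d\ge2$ define the penetration length $\ell=(\kappa\rho)^{-1/2}$, so that
$K=\frac23x/\ell$.

\begin{lemma}\label{Lcap}
For $d\ge2$ and $\rho\to0$, $\rho\capa([0,\tau\ell^2])\to\tau$ in
probability, uniformly for $\tau$ in bounded sets.
\end{lemma}

\begin{proof}
Write $S_T=S_{[0,T]}$. Differentiating and reversing time gives
$\frac{d}{dT}\E S_T=\lambda\E e^{-\lambda\mathcal L_{[0,T]}(0)}$, for a
difference walk started at $0$. Up to an independent exponential time of rate
$z$, the occupation time of the origin is exponential, with mean
$G_z=\int_0^\infty e^{-zs}p_{2s}(0)\,ds$. Hence
\[
\int_0^\infty e^{-zT}\,d\,\E S_T=\frac{\lambda}{z(1+\lambda G_z)} .
\]
As $z\to0$, $G_z\to\frac12G(\infty)$ for $d>2$, and $G_z\sim\ln(1/z)/8\pi$
for $d=2$. Karamata's Tauberian theorem gives $\E S_T\sim\kappa T$ and
$\E S_T\sim8\pi T/\ln T$ respectively.

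For $d>2$, the subadditive ergodic theorem gives $S_T/\E S_T\to1$ in $L^1$.
For $d=2$, $S_T$ is at most the range $\mathcal R_T$ of the difference walk,
which jumps at rate $8$. The range of a planar walk of $j$ steps, divided by
$\pi j/\ln j$, tends to $1$ in $L^2$ \cite{DE}. So $S_T\le\mathcal R_T$ have
asymptotically equal means, and again $S_T/\E S_T\to1$ in $L^1$. The average
$\E'$ preserves this convergence, and $\ln\ell^2\sim\ln(1/\rho)$. Uniformity
in $\tau$ follows from monotonicity.
\end{proof}

\subsection{Coarse-Grained Densities}

To use \eqref{kill} we must know that there are few $A$ particles on the $B$
side, even on very rare events. For an integer $r\ge2$ put
$g=\lceil r^{d-2}G(r^2)\rceil$. Two particles a distance $r$ apart react
within a time $r^2$ with probability of order $1/g$. Put
$\Lambda_r=1+\ln(t/r^2)$ for $d=1$, and $\Lambda_r=1$ for $d\ge2$.

\begin{proposition}\label{P}
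There are $c,C>0$, depending only on $d$ and $\lambda$, with the following
property. Let $r^2\le t/4\le s\le t$ and $0<\beta\le c/g$. If
$\|f\|_\infty\le\beta$ and $\|f\|_1\le\beta r^d$, then
\begin{align}
\ln\av{e^{\psi_s(f)-m_s(f)}}&\le C\mathcal E(f),\label{P1}\\
\ln\av{e^{a_s(|f|)}}&\le CJ\sum_y|f(y)|\,y_1^-+C\mathcal E(f),\label{P2}
\end{align}
where
$\mathcal E(f)=1+J\sum_y|f(y)|\,(r+\beta r\Lambda_r+\beta g|y_1|)$. The bound
\eqref{P2} also holds for $b$, with $y_1^+$ in place of $y_1^-$.
\end{proposition}

The proof occupies the rest of this subsection. It involves constants
$M,C_1,C_2\ge1$, chosen in that order, after which $c$ is taken small. In
particular $C_2\beta g\le1$. Until $C_2$ has been chosen, $C$ does not depend
on it. Let $J_s=J$ in case (C) and $J_s=\rho_0/\sqrt{s+r^2}$ in case (S), and
define
\begin{align*}
\phi_y(z)&=e^{-|z-y|/Mr},\\
E_s(y)&=J_s\,(r+C_2\beta r\Lambda_r+C_2\beta g|y_1|)+1/(\beta r^d),\\
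W_s(y)&=J_s\,y_1^-+E_s(y).
\end{align*}
Note that $W_s\ge J_sr$, and that $W_s$ has Lipschitz constant at most
$2J_s$. Let $N\ge1$ be the smallest number such that
\begin{equation}\label{N}
\ln\av{e^{\beta a_s(\phi_y)}}\le N\beta r^dW_s(y)
\qquad\text{for all $y$ and all $s\le t$.}
\end{equation}
By symmetry the same holds for $b$, with $W_s(-y)$. We have
\begin{equation}\label{init}
P_sm_0^\pm(y)\le CJ_s(y_1^\pm+r+\sqrt s),
\end{equation}
so the free system satisfies \eqref{N} with $C(1+\sqrt s/r)$ in place of $N$.
Thus $N$ is finite. We shall show that it is bounded.

\subsubsection{Fluctuations of the Density Difference}

We claim that if $\|f\|_\infty\le C_1\beta$, $\|f\|_1\le C_1\beta r^d$ and
$s\le t$, then
\begin{equation}\label{step1}
\ln\av{e^{\psi_s(f)-m_s(f)}}\le\frac{CN}{C_2}\sum_y|f(y)|E_s(y).
\end{equation}
Let $\sigma_0=0$ and $\sigma_j=4^jr^2$ for $j\ge1$, and let $j_*$ be the
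largest index with $\sigma_{j_*}\le s/2$. By \eqref{heat},
$\|P_{\sigma_j}f\|_\infty\le C\beta2^{-jd}$. Apply \eqref{diff} between the
successive times $s-\sigma_j$, and then back to time zero. This gives
$\av{e^{2\psi_s(f)-2m_s(f)-U}}\le1$, where
\[
U=C\beta\sum_{j<j_*}2^{-jd}\,n_{s-\sigma_{j+1}}(P_{\sigma_{j+1}}|f|)
+C\beta\,2^{-j_*d}\,|m_0|(P_s|f|).
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{step1} is at most
$\frac12\ln\av{e^U}$.

The last term of $U$ is deterministic, and is bounded by \eqref{init} with
$\sqrt s\le C2^{j_*}r$. In the other terms use
\[
P_{\sigma_{j+1}}|f|\le Cr^{-d}\sum_y\big(P_{\sigma_{j+1}-r^2}|f|\big)(y)\,
\phi_y .
\]
This bounds them by a combination of the variables $\beta a(\phi_y)$ and
$\beta b(\phi_y)$, at times in $[s/2,s]$, with total weight at most
$C\beta\le1$. Hence \eqref{holder} and \eqref{N} give
\[
\ln\av{e^U}\le CN\beta\sum_{j\le j_*}2^{-jd}\sum_y|f(y)|
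\big[J_s|y_1|+E_s(y)+J_s2^jr\big].
\]
Now $\sum_{j\le j_*}2^{j(1-d)}\le C\Lambda_r$, and each of
$\beta J_s|y_1|$, $\beta E_s$ and $\beta J_sr\Lambda_r$ is at most $E_s/C_2$.
This proves \eqref{step1}.

\subsubsection{Consumption of the Local Minority}

Partition the lattice into cubes $D$ of side $r$, and condition on the state
at time $s$. In each cube form $\lfloor\min(a_s(D),b_s(D))/g\rfloor$ disjoint
\emph{groups}, each of $g$ particles of type $A$ and $g$ of type $B$. Follow
the free paths for a further time $r^2$. Call an $A$ and a $B$ in one group
\emph{linked} if their clock rings while they share a site during
$[r^2/2,3r^2/4]$, and both paths end in $D$. At least one member of a linked
pair is dead at time $s+r^2$.

Let $\mathcal N$ count the rings of a given pair while together in that
interval. The local limit theorem and the Markov property give
\[
\E[\mathcal N;\ \text{both end in }D]\ge c'r^{2-d},\qquad
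\E\mathcal N^2\le Cr^{2-d}G(r^2).
\]
So, by the Cauchy--Schwarz inequality, the pair is linked with probability at
least $c'/g$. (The positive constant $c'$ may change from line to line.)

Given one path, a second particle meets it in that interval with probability
at most $Cr^{-d}\E'\mathcal R_{r^2}$, where $\mathcal R$ is the range of the
difference walk. The standard bounds
$\E\mathcal R_T^2\le2(\E\mathcal R_T)^2$ and $\E\mathcal R_T\le CT/G(T)$ then
show that two given links with a common member are both present with
probability at most $C/g^2$. Keep each link with a small probability
$\epsilon$, and discard the kept links which share a member. On average at
least $c'\epsilon g-C\epsilon^2g$ remain. The largest number $\mathcal M$ of
disjoint links in a group therefore has mean at least $c'g$.

Write $\phi=\phi_y$ and $\phi_D=\max_D\phi\le e^d\min_D\phi$. To each group
assign the sum of $\phi$ over the final positions of its free paths, minus
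$\mathcal M\min_D\phi$. To each ungrouped particle assign the value of $\phi$
at its final position. These variables are conditionally independent, they
lie in $[0,2g]$, and their sum is at least $n_{s+r^2}(\phi)$. Any such
variable $Y$ obeys $\ln\E e^{\beta Y}\le\beta(1+2\beta g)\E Y$. Hence there
is $\delta\in(0,1]$, depending only on $d$ and $\lambda$, such that
\[
\ln\av{e^{\beta n_{s+r^2}(\phi)}}_s\le\beta(1+2\beta g)\,n_s(P_{r^2}\phi)
-\beta\delta\sum_D\phi_D\big[\min(a_s(D),b_s(D))-g\big].
\]

Choose $M$ so that $P_{r^2}\phi\le(1+\delta/4)\phi$. Since $2a=n-\psi$, the
Cauchy--Schwarz inequality combines the last bound with \eqref{diff} for
$f=-\beta\phi$. Using also $\min(a,b)=a-\psi^-$, we find
\begin{equation}\label{contr}
\frac1\beta\ln\av{e^{\beta a_{s+r^2}(\phi)}}_s\le
\Big(1-\frac\delta4\Big)a_s(\phi)+2\beta g\,n_s(\phi)
+\sum_D\phi_D\,\psi_s(D)^-+Cg .
\end{equation}

Choose $C_1$ so that $\sum_D\phi_D\le C_1\delta/8$ for all $y$ and $r$, and
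require $4\beta g\le\delta/8$. We can then average the exponential of
\eqref{contr} by means of \eqref{holder}. The weights are
$1-\delta/4+2\beta g$ on $\beta a_s(\phi)$, $2\beta g$ on $\beta b_s(\phi)$,
and $\phi_D/C_1$ on $C_1\beta\psi_s(D)^-$. For the last of these variables
use $e^{v^-}\le1+e^{-v}$ and \eqref{step1}. For $s\ge r^2$ this gives
\[
\ln\av{e^{C_1\beta\psi_s(D)^-}}\le
\ln2+C\beta\,(1+N/C_2)\sum_{z\in D}W_s(z).
\]
We also have $W_s(z)\le W_s(y)(1+2|z-y|/r)$, $\;g\le1/\beta\le r^dW_s(y)$,
and $\beta g\,[W_s(y)+W_s(-y)]\le3E_s(y)/C_2$. Collecting terms,
\[
\ln\av{e^{\beta a_{s+r^2}(\phi_y)}}\le
\Big[\Big(1-\frac\delta4+\frac C{C_2}\Big)N+C\Big]\beta r^dW_s(y).
\]

Choose $C_2$ so that $C/C_2\le\delta/8$. For $s\ge16r^2/\delta$ we have
$W_s\le(1+\delta/16)W_{s+r^2}$, and earlier times are covered by the free
bound. Therefore $N\le\max\{C,(1-\delta/16)N+C\}$. Since $N$ is finite, it is
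bounded by a constant.

The bound \eqref{P1} now follows from \eqref{step1}. For \eqref{P2}, apply
\eqref{free} over the last time $r^2$, and use
$2P_{r^2}|f|\le Cr^{-d}\sum_y|f(y)|\phi_y$. Then apply \eqref{holder} and
\eqref{N}, with $\beta$ replaced by a fixed multiple of itself. This proves
Proposition~\ref{P}. \hfill$\Box$

\subsection{Choice of Scale}

We now follow a sequence of parameters as in Theorem~\ref{T1}. All error
terms will be uniform in the paths and test functions concerned. Put
\[
Q=K/\rho,\qquad r=\lceil x\Lambda^{-1/4}\rceil\quad(d=1),\qquad
r=\lceil xK^{-1/4}\rceil\quad(d\ge2).
\]
Then
\begin{equation}\label{scale}
r=o(x),\qquad QG(r^2)=o(r^2).
\end{equation}
For $d=1$ the second relation holds because $Q=\pi x/\Lambda$. For $d\ge2$ it
holds because $Q=\frac23\kappa x\ell$, while $x\ell/r^2=O(K^{-1/2})$ and
$\kappa G(r^2)=O(\ln K)$.

Call a function $f$ \emph{coarse} if
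\[
\|f\|_1=O(Q),\qquad\|f\|_\infty=O(Qr^{-d}),\qquad
\sum_y|f(y)||y_1|=O(Qx).
\]
Call a random variable $X$ \emph{negligible} if $\ln\av{e^{\theta X}}\le o(K)$
for every fixed real $\theta$. By \eqref{holder}, finite sums and weighted
averages of negligible variables are negligible. By Jensen's inequality their
means are $o(K)$.

\begin{corollary}\label{C}
Let $f$ be coarse and $t/4\le s\le t$. Then $\ln\av{e^{n_s(|f|)}}=O(K)$. If
$d\ge2$, or if $\|f\|_1=o(Q)$, then $a_s(f)-m_s^-(f)$ and $b_s(f)-m_s^+(f)$
are negligible.
\end{corollary}

\begin{proof}
Take $\beta$ of order $Qr^{-d}$, so that $\beta g\to0$ by \eqref{scale}. For
$d\ge2$ we get $\mathcal E(f)=o(K)$. For $d=1$ we have
$\beta r\Lambda_r=O(x)$, so $\mathcal E(f)=O(\rho\|f\|_1)+o(K)$. The first
claim now follows from \eqref{P2}. Under the further hypothesis,
Proposition~\ref{P} shows that the contributions of $\psi-m$, of $a$ on
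$y_1\ge0$, and of $b$ on $y_1<0$ are negligible. On $y_1\ge0$ we have $m^-=0$
and $b-m^+=\psi-m+a$, and the other side is symmetric.
\end{proof}

Apply the first claim to $f=Qp_\sigma(y-\cdot)$, with $r^2\le\sigma\le2r^2$
and $|y_1|\le3x$. Jensen's inequality gives
$\av{e^{P_\sigma a_s(y)/\rho}}=O(1)$. By Lemma~\ref{Ltag} and \eqref{FK}, for
each fixed $j$ and for $t/2\le s\le t$,
\begin{equation}\label{mom}
\av{(P_\sigma\tilde a_s(y))^j}=O(\rho^j),\qquad
\av{\tilde a_s(y)^j}=O(\rho^j),
\end{equation}
and likewise for $\tilde b$.

\section{Density and Reaction Front Calculations}

\subsection{The Weight of a Single Path}

Start the walk at $x$. Stop it at a lag $\sigma_*\le r^2$, while it is still
in $|y_1|\le3x$. By Lemma~\ref{Ltag} and \eqref{FK},
\[
\av{a_t(x)}=\E\,\mathcal W(\gamma),\qquad
\mathcal W(\gamma)=\av{\tilde a_{t-\sigma_*}(\gamma_{\sigma_*})e^{-\Phi}} .
\]
By \eqref{mom}, $\mathcal W=O(\rho)$ for every path. For a sink of strength
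$O(Q)$ on such a path, $u_\sigma$ is coarse whenever
$\sigma_*+r^2\le\sigma\le2r^2$. The kernels which make it up have width
$O(r)=o(x)$, so
\begin{equation}\label{mean}
m_s^\pm(u_\sigma)=J\int k\,(\gamma^1)^\pm+o(K)\qquad(t-2r^2\le s\le t).
\end{equation}

For an upper bound put $s=t-2r^2$, $u=u_{2r^2}$ and
$\hat a=P_{2r^2-\sigma_*}\tilde a_s(\gamma_{\sigma_*})$. Then
$\tilde a_{t-\sigma_*}(\gamma_{\sigma_*})\le\hat a$, and $\hat a$ is
determined at time $s$. For an admissible sink, \eqref{kill} gives
\begin{equation}\label{up0}
\mathcal W\le\av{\hat a\,\exp[-b_s(u)+a_s(u)/\eta]} .
\end{equation}
Suppose that $d\ge2$, that $\gamma^1\ge0$, that $\int k=O(Q)$, and that the
margin is fixed. Then the Cauchy--Schwarz inequality, Corollary~\ref{C},
\eqref{mom} and \eqref{mean} give
\begin{equation}\label{up}
\mathcal W\le\rho\exp\Big[-J\int k\,\gamma^1+o(K)\Big].
\end{equation}
The matching lower bound is as follows.

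\begin{lemma}\label{Llow}
Let $d\ge2$, and let the path end at $\gamma^1_{\sigma_*}\le-\eta x$, with
$\eta>0$ fixed. Divide $[0,\sigma_*]$ into intervals $I_j$ and a final,
possibly empty, interval $I'$. Suppose that $\sum_j\capa(I_j)=O(Q)$ and that
$u''=\sum_ju^{I_j}_{\sigma_*}$ tends to zero uniformly. Suppose also that
$\capa(I')=O(1/\rho)$ and that $\gamma^1\le0$ on $I'$. Then
\[
\mathcal W\ge\rho\exp\Big[-J\sum_j\int k^{I_j}(\gamma^1)^+-o(K)\Big].
\]
\end{lemma}

\begin{proof}
Put $s=t-\sigma_*$, $\tilde a=\tilde a_s(\gamma_{\sigma_*})$ and
$u'=u^{I'}_{\sigma_*}$. Replacing the $B$ particles after time $s$ by free
ones can only increase $\Phi$. A free particle at $y$ contributes a factor at
least $1-u'(y)-u''(y)$ to $\av{e^{-\Phi}}_s$, and this is at least
$(1-2u')(1-u'')$. So on the event $\Omega=\{b_s(u')\le\frac14\}$,
\[
\av{e^{-\Phi}}_s\ge\tfrac12e^{-X},\qquad X=-b_s\big(\ln(1-u'')\big).
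\]

The function $KP_{r^2}u'$ is coarse. Corollary~\ref{C} and \eqref{mean} give
$\av{b_s(u')}\le\av{b_{s-r^2}(P_{r^2}u')}=o(1)$, so the probability of
$\Omega$ tends to one. Also
$\av{\tilde a}\ge m_s^-(\gamma_{\sigma_*})\ge\eta\rho/2$, and
$\av{\tilde a^2}=O(\rho^2)$. Hence $\av{\tilde a1_\Omega}\ge\eta\rho/4$.
H\"older's inequality gives
\[
\av{\tilde a1_\Omega}^3\le
\av{\tilde a1_\Omega e^{-X}}\,\av{e^X}\,\av{\tilde a^2},
\]
so that $\mathcal W\ge c'\rho/\av{e^X}$. Finally, by \eqref{free},
$\av{e^X}\le\av{\exp[(1+o(1))\,b_{s-r^2}(P_{r^2}u'')]}$. Corollary~\ref{C}
and \eqref{mean} evaluate this average.
\end{proof}

\subsection{$d\ge2$}

Fix a small $\eta>0$ and then a large $H$, and let $L=\lceil H\ell\rceil$.
A \emph{block} is a stretch of the walk which begins at a stopping time and
ends when some coordinate has changed by $L$. By Donsker's theorem, its
duration divided by $\ell^2$ converges in law to the exit time $\zeta$ from
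$[-H,H]^d$ of Brownian motion with generator $\nabla^2$. For one coordinate
the exit time has Laplace transform $1/\cosh(H\sqrt\theta)$, so
\begin{equation}\label{exit}
e^{-H\sqrt\theta}\le\E e^{-\theta\zeta}\le2d\,e^{-H\sqrt\theta}.
\end{equation}
By Lemma~\ref{Lcap}, $\rho$ times the capacity of the block converges jointly
to the same $\zeta$. It converges to $(\zeta-1)^+$ if the first time $\ell^2$
of the block is left out.

Different blocks hardly screen each other. Suppose that there is one sink of
strength $O(1/\rho)$ in each of the slabs $|y_1-x-jL|\le L$, $j\in\mathbb Z$,
and that all of them ceased at least $\ell^2$ before the lag considered. By
\eqref{heat}, their total depletion at any site is at most
\begin{equation}\label{screen}
\frac{O(1)}\rho\sum_{j\ge0}(\ell+jL)^{-d}
=O\Big(\frac1{\rho\ell^d}\Big)=O(\kappa\ell^{2-d})=o(1).
\end{equation}

\subsubsection{Upper Bound}

Let $\sigma_*$ be the smaller of $r^2$ and the exit time of $\gamma^1$ from
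$(\eta x,2x)$. There are three cases.

\emph{The walk does not exit.} Take the constant sink $k=2Q/(\eta r^2)$. By
\eqref{scale}, both $k$ and $u\le kG(r^2)$ tend to zero, so the sink is
admissible. Then \eqref{up} gives $\mathcal W\le\rho e^{-2K+o(K)}$.

\emph{The walk exits on the left.} Let $\nu=\lfloor(1-\eta)x/L\rfloor$, which
is $O(K/H)$. For $0\le j<\nu$, start block $j$ when $\gamma^1$ first reaches
$x-jL$. It ends no later than the first visit to $x-(j+1)L$. The blocks are
therefore disjoint, and on this event they are complete by the lag
$\sigma_*$. Under the law of the unstopped walk their increments are
independent and identically distributed. Let $I_j$ be block $j$ without its
first time $\ell^2$, and put
\[
\chi_j=\min\{\rho\capa(I_j),H^4\},\qquad
k=(1-2\eta)\sum_j\frac{\chi_j}{\rho\capa(I_j)}\,k^{I_j},
\]
omitting empty intervals. This sink has strength $O(Q)$.

At a given lag, let $I_j$ be the last interval to have begun. The earlier
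ones ended at least $\ell^2$ before, so \eqref{screen} gives
$u\le(1-2\eta)u^{I_j}+\eta$. It follows that $u\le1-\eta$ and that
$\lambda(1-u)\ge(1-2\eta)\lambda(1-u^{I_j})\ge k$ on the path. The sink is
thus admissible, and \eqref{up} gives
\[
\mathcal W\le\rho\,e^{o(K)}\prod_je^{-\theta_j\chi_j},\qquad
\theta_j=(1-2\eta)\Big(1-\frac{(j+1)L}x\Big)\in[\eta/2,1].
\]

We average this product over all paths. Uniformly for $\theta\in[\eta/2,1]$,
\eqref{exit} gives
\[
\E e^{-\theta\chi_j}\le2de^{1-H\sqrt\theta}+e^{-\theta H^4}+o(1)
\le8d\,e^{-H\sqrt\theta}.
\]
Since $L/x\to0$, the sum of the exponents is a Riemann sum:
\[
H\sum_j\sqrt{\theta_j}\sim
\frac x\ell\sqrt{1-2\eta}\int_\eta^1\sqrt v\,dv
=K\sqrt{1-2\eta}\,(1-\eta^{3/2}).
\]
These paths therefore contribute at most
$\rho\exp[-K(1-O(\eta)-O(1/H)-o(1))]$.

\emph{The walk exits on the right.} Use the levels $x+jL$, for
$0\le j<\lfloor x/L\rfloor$, in the same way. Now we may take
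$\theta_j=1-3\eta$, and the exponent is $\frac32K(1-O(\eta)-O(1/H)-o(1))$.

Letting $H\to\infty$ and then $\eta\to0$ gives
$\av{a_t(x)}\le\rho e^{-(1-o(1))K}$.

\subsubsection{Lower Bound}

Let $\nu=\lceil(1+\eta)x/L\rceil$, and cut the walk into consecutive blocks
$0,\dots,\nu-1$. Put $\chi_j$ equal to $\rho$ times the capacity of block
$j$. Call the block \emph{good} if it ends by decreasing $\gamma^1$ by $L$,
if its duration lies in $[\ell^2,H^4\ell^2]$, and if $\chi_j\le2H^4$. We keep
only the paths whose blocks are all good. These finish by the lag
$O(x\ell)=o(r^2)$, and we stop them there.

Take the last block as $I'$ in Lemma~\ref{Llow}. It lasts at least $\ell^2$,
so \eqref{screen} gives $u''\to0$. The lemma and the independence of the
blocks give
\[
\av{a_t(x)}\ge\rho\,e^{-o(K)}\prod_{j<\nu}
\E\big[e^{-\theta_j\chi_j};\text{good}\big],\qquad
\theta_j=\Big(1-\frac{(j-1)L}x\Big)^+\le2 .
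\]
By lattice symmetry, the direction in which a block ends is uniform, and is
independent of its duration and capacity. Each factor is therefore
$\frac1{2d}\E[e^{-\theta_j\zeta};1\le\zeta\le H^4]+o(1)$. The excluded values
of $\zeta$ have probability $O(e^{-c'H^2})$. By \eqref{exit}, for large $H$
the factor is at least $e^{-H\sqrt{\theta_j}}/8d$. Since
$H\sum_j\sqrt{\theta_j}\sim K$ and $\nu=O(K/H)$, letting $H\to\infty$
completes the proof of the density formula in \eqref{main} for $d\ge2$.

\subsection{Fixed Current}

In the setting of Theorem~\ref{T2}, redefine $K=x\ln x$ and
$r=\lceil\sqrt x\,\rceil$, and keep $Q=K/\rho=(\ln x)/J$. Then \eqref{scale}
holds and $m_s=Jy_1$. For $d\ge2$ these facts and $K\to\infty$ are all that
sections 3.5 and 4.1 used.

For the upper bound, stop the walk at the lag $T=\ln^2x$, or when $\gamma^1$
leaves $(\eta x,2x)$. To leave, it must make at least $(1-\eta)x$ jumps,
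which has probability $e^{-(1-\eta+o(1))K}$. If it stays, the constant sink
$k=2Q/(\eta T)$ is admissible, because $kG(T)\to0$. Then \eqref{up} gives
$\mathcal W\le\rho e^{-2K+o(K)}$.

For the lower bound, take $T=1/\ln x$. Require the walk to make exactly
$j=\lceil(1+\eta)x\rceil$ jumps by the lag $T$, all decreasing $\gamma^1$.
This has probability $e^{-2dT}T^j/j!=e^{-(1+\eta+o(1))K}$. Both
$u^{[0,T]}$ and $\capa([0,T])$ are at most $\lambda T$. So Lemma~\ref{Llow},
with $I'$ empty, gives $\mathcal W\ge\rho e^{-o(K)}$. Letting $\eta\to0$
proves the density formula of Theorem~\ref{T2}.

\subsection{The Reaction Front}

The statements about $R$ follow from those about the density. The argument
applies also to $d=1$, once the density has been found in section 5. By
Lemma~\ref{Ltag}, H\"older's inequality and \eqref{mom}, for any fixed
$\eta\in(0,1)$,
\[
R(x,t)\le\lambda\av{\tilde a}^{1-\eta}\av{\tilde a\,\tilde b^{1/\eta}}^\eta
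=O\big(\av{a_t(x)}^{1-\eta}\rho^{1+\eta}\big).
\]
This gives the upper bounds on $R$ in both theorems.

For \eqref{Rlow} we may suppose $\epsilon<\frac12$. We use the exact equation
$\partial_t\av a=\Delta\av a-R$. Stop a walk from $x$ at the lag $x^2$, or
when $\gamma^1$ has moved by $\lceil\epsilon x\rceil$. Then
\[
\E\int_0^{\sigma_*}R(\gamma_\sigma,t-\sigma)\,d\sigma
=\E\av{a_{t-\sigma_*}(\gamma_{\sigma_*})}-\av{a_t(x)} .
\]
With probability bounded below, the walk stops at depth
$x-\lceil\epsilon x\rceil$. By the density formula, the density there exceeds
$\av{a_t(x)}$ by a diverging factor. So the right side is eventually at least
$\av{a_t(x)}$, while the left side is at most $x^2\max R$. This proves
\eqref{Rlow}.

\section{Interface Fluctuations}

In one dimension it is cheaper to move the whole interface to $x$ than to
send one particle through the majority. The relevant variable is the slow
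fluctuation of $\psi$, whose variance was found heuristically in \cite{BHC}.
We need its large deviations. Recall that $Q=\pi x/\Lambda=o(r)$, so that
$JQ^2=\pi K/\Lambda$.

\begin{lemma}\label{Lmgf}
Let $d=1$, let $f\ge0$ be coarse with $\|f\|_1=Q$, and let
$t-2r^2\le s\le t$. For every fixed real $\theta$,
\[
\ln\av{e^{\theta(\psi_s(f)-m_s(f))}}=\tfrac14\theta^2K+o(K).
\]
\end{lemma}

\begin{proof}
Put $h_\sigma=P_\sigma f$, and split $\psi_s(f)-m_s(f)$ into
\begin{gather*}
Z_1=\psi_s(f)-\psi_{s-r^2}(h_{r^2}),\qquad
Z_2=\psi_{s-r^2}(h_{r^2})-\psi_{s/2}(h_{s/2}),\\
Z_3=\psi_{s/2}(h_{s/2})-m_s(f).
\end{gather*}
By \eqref{diff} and the Cauchy--Schwarz inequality,
\[
\ln\av{e^{\theta Z_1}}\le\tfrac12
\ln\av{\exp[4\theta^2\|f\|_\infty\,n_{s-r^2}(h_{r^2})]} .
\]
This is $o(K)$, by Corollary~\ref{C} and \eqref{holder}, because
$\|f\|_\infty\to0$. By \eqref{diff} from time zero and \eqref{init},
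$\ln\av{e^{\theta Z_3}}\le O(JQ^2)=o(K)$. So $Z_1$ and $Z_3$ are negligible.

The variable $Z_2$ is the increment of a martingale which jumps only when a
particle hops. The jump is $\pm\nabla h_\sigma$, which tends to zero
uniformly. The associated exponential martingale is dominated by an
integrable functional of the free system. It gives
$\av{e^{\theta Z_2-V_\theta}}=1$, where
\begin{gather*}
V_\theta=\big(\tfrac12\theta^2+o(1)\big)V,\qquad
V=\int_{r^2}^{s/2}n_{s-\sigma}(\Gamma_\sigma)\,d\sigma,\\
\Gamma_\sigma(y)=\sum_{e=\pm1}\big(h_\sigma(y+e)-h_\sigma(y)\big)^2,
\end{gather*}
and the $o(1)$ has a deterministic bound. From \eqref{heat},
\begin{equation}\label{Gam}
\|\Gamma_\sigma\|_\infty\le\frac{CQ^2}{\sigma^2},\qquad
\|\Gamma_\sigma\|_1\le\frac{CQ^2}{\sigma^{3/2}},\qquad
\sum_y|y|\Gamma_\sigma(y)\le\frac{CQ^2(x+\sqrt\sigma)}{\sigma^{3/2}} .
\end{equation}

The weight $w(\sigma)=\frac14(r\sigma^{-3/2}+1/(\Lambda\sigma))$ has integral
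at most one over $[r^2,s/2]$. By \eqref{Gam}, $\Gamma_\sigma/w(\sigma)$ is
coarse, with total mass $O(Q^2/r)=o(Q)$. Corollary~\ref{C} and \eqref{holder}
therefore show that $V-\bar V$ is negligible, where
$\bar V=\int_{r^2}^{s/2}|m_{s-\sigma}|(\Gamma_\sigma)\,d\sigma$.

For $\Lambda x^2\le\sigma\le t/\Lambda$, the local limit theorem gives
\[
|m_{s-\sigma}|(\Gamma_\sigma)\sim2JQ^2\int|y|
\Big(\partial_y\frac{e^{-y^2/4\sigma}}{\sqrt{4\pi\sigma}}\Big)^2dy
=\frac{JQ^2}{2\pi\sigma} .
\]
By \eqref{Gam}, the remaining lags contribute
$O(JQ^2(x/r+\ln\Lambda))=o(K)$. Hence $\bar V\sim JQ^2\Lambda/2\pi=K/2$, and
$V_\theta-\frac14\theta^2K$ is negligible.

Finally, for $v>1$ apply H\"older's inequality to the two identities
\[
\av{e^{\theta Z_2}}=\av{(e^{v\theta Z_2-V_{v\theta}})^{1/v}e^{V_{v\theta}/v}},
\qquad 1=\av{(e^{\theta Z_2})^{1/v}e^{-V_{\theta/v}}} .
\]
They place $\ln\av{e^{\theta Z_2}}$ between $\theta^2K/4v$ and
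$v\theta^2K/4$, up to $o(K)$. Let $v\to1$. By H\"older's inequality again,
adding $Z_1+Z_3$ does not change the limit.
\end{proof}

We first derive the lower bound on the density. Take
$f=(Q/r)1_{[x,x+r)}$, for which $m_t(f)\sim K$. By Lemma~\ref{Lmgf} and the
G\"artner--Ellis theorem \cite{DZ}, $(\psi_t(f)-m_t(f))/K$ obeys a large
deviation principle with speed $K$ and rate function $v^2$. The event
$\psi_t(f)<-\eta K$ therefore has probability at least
$e^{-(1+\eta)^2K-o(K)}$. On it $a_t(f)\ge\eta K$. By \eqref{mono},
\[
\av{a_t(x)}\ge\av{a_t(f)}/Q\ge\eta\rho\,e^{-(1+\eta)^2K-o(K)},
\]
and $\eta>0$ is arbitrary.

For the upper bound, stop the walk at the lag $r^2$, or when
$|\gamma-x|=r$. Let $q_*=\capa([0,\sigma_*])$. We claim that $q_*\ge c'r$,
except on a set of paths of probability $O(e^{-c'r})$.

Whichever way $\gamma$ was stopped, the difference walk $\gamma-\gamma'$ has
moved a distance at least $r$ by the lag $\sigma_*$ with conditional
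probability at least some $c_0>0$. This follows from the symmetry of
$\gamma'$ if $\sigma_*<r^2$, and from the central limit theorem otherwise.
When it happens, the sum $S$ in \eqref{cap} is at least
$\Sigma=\sum_{j\le r}(1-e^{-\lambda\xi_j})$. Here $\xi_j$ is the duration of
the first stay of the difference walk at its $j$th new site. Under the joint
law of the two walks the $\xi_j$ are independent exponential variables. So
$\Sigma<c_1r$ has probability at most $e^{-c_1r}$, for some $c_1>0$. By
Markov's inequality, outside a set of paths $\gamma$ of probability
$2e^{-c_1r}/c_0$, this event has conditional probability at most $c_0/2$.
Then $q_*\ge c_0c_1r/2$, as claimed.

Since $K=\rho Q=o(r)$, the exceptional paths contribute less than
$\rho e^{-K}$. On the others take the sink $k=(2Q/q_*)k^{[0,\sigma_*]}$. Both
$k/\lambda$ and its depletion are at most $2Q/q_*=o(1)$, so it is admissible
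with a margin $\eta\to1$. In \eqref{up0} we have $u=2f$, with $f$ as in
Lemma~\ref{Lmgf} and $m_s(f)\sim K$. The exponent in \eqref{up0} is
\[
-2\psi_s(f)+2(1/\eta-1)\,a_s(f),
\]
and its second term is negligible by Corollary~\ref{C}. We now use H\"older's
inequality, with an exponent close to one on $e^{-2\psi_s(f)}$. With
\eqref{mom}, and Lemma~\ref{Lmgf} for $\theta$ close to $-2$, this gives
\[
\mathcal W\le\rho\,e^{-2K+K+o(K)}=\rho\,e^{-K+o(K)} .
\]
The proof of Theorem~\ref{T1} is complete.

\section{Discussion}

Theorems~\ref{T1} and~\ref{T2} exclude the power laws \eqref{hc} in every
dimension. For $d>2$, for example, take $x=J^{-1/2}$ with $J\to0$. This is
well inside the range of validity given in \cite{HC}, where the predicted
density is a power of $J$. The true density is
$\exp[-(\frac23\kappa^{1/2}+o(1))J^{-1/4}]$.

We can suggest where the power laws came from, although the proofs do not
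depend on this. Linearising about the solution $a_c,b_c$ of the rate
equations gives
\[
(\partial_t-\nabla^2+\lambda b_c)\,\delta a=-\lambda a_c\,\delta b .
\]
On the $B$ side, long range fluctuations therefore reach $\delta a$ only
through the exponentially small factor $a_c$. In the variables $a\pm b$ this
appears as a cancellation between two loop diagrams, which is found at
leading order in \cite{HC}. The power law is the next term. It is computed
with a propagator whose position dependent mass has been frozen, and it
appears to be an artefact of that approximation.

The stretched exponential terms of \cite{HC} fare better. For $d>2$ they give
the right exponent, once $\lambda$ is replaced by $\kappa$ and provided
$Jx\ll1$. For $d=2$ they contain $4\pi/\ln x$ in place of
$8\pi/\ln(1/Jx)$. The two agree when $x=J^{-1/3+o(1)}$, close to the front,
but not further out.

For $d=1$, the Gaussian of \cite{BHC}, with $L=t^{1/2}$, corresponds to
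\eqref{K1} with $\ln(t/w^2)$ in place of $\ln(t/x^2)$. The two agree near the
front, where the simulations of \cite{BHC,Co} found Gaussian profiles.
Further out the tail is thinner than that Gaussian. In case (S), at
$x=t^\mu$ with $\frac14<\mu<\frac12$, the true exponent is larger by the
factor $1/(2-4\mu)$.

We turn to multiscaling, which was reported in simulations in \cite{ALHS}
and disputed in \cite{Co}. Let $\alpha=\frac14$ for $d=1$ and
$\alpha=\frac16$ for $d\ge2$.

\begin{corollary}
In case (S), for every $q\ge0$ and $\epsilon>0$ there is $c>0$ such that, for
large $t$,
\[
\sum_{|x|\ge t^{\alpha+\epsilon}}|x|^qR(x,t)\le e^{-t^c}.
\]
\end{corollary}

\begin{proof}
We may suppose $\alpha+\epsilon<\frac12$ and, by symmetry, $x>0$. Since
$\tilde b\le\rho_0$, Lemma~\ref{Ltag} gives
$R(x,t)\le\lambda\rho_0\av{a_t(x)}$. At $x=\lceil t^{\alpha+\epsilon}\rceil$,
$K$ is at least a positive power of $t$. Theorem~\ref{T1} and \eqref{mono}
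then control all $x\le t$. For $x>t$, the free system and \eqref{heat} give
$\av{a_t(x)}\le Ce^{-x/2\sqrt t}$.
\end{proof}

The spectrum of moment exponents in \cite{HC}, which rises from $\alpha$
towards $\frac12$, comes from a contribution of the region
$|x|\sim t^{1/2}$ that is a power of $t$. The corollary shows that there is
no such contribution, for any moment. Similarly, Theorem~\ref{T2} shows that
every moment of the steady state front in $d\ge2$ is finite. This leaves
untouched the multiscaling of higher order reactions \cite{CKD}, whose power
laws are already present in the rate equations.

Several questions remain. We have found the leading term of the exponent, but
not the prefactor or the crossover at $Jx$ of order one. Our lower bound on
$R$ holds in a small window around $(x,t)$ rather than pointwise, and matches
the upper bound when $K\gg\ln x$. In $d=1$ our results refer to the
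laboratory frame, and not to the distance between successive reactions which
was also measured in \cite{BHC}. Finally, the proofs use the equality of the
diffusion constants, through the linear equation for $b-a$.

\end{document}
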